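\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\uppercase{Master equations and linear stability of Kantowski-Sachs models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inhomogeneous perfect fluid perturbations of Kantowski-Sachs models are
treated for an arbitrary equation of state, including vorticity, entropy
variations and the lowest multipoles. Each harmonic with $\ell\ge2$ reduces to
three oscillator equations, driven by three constants of motion. The equations
are regular on every background, also at a bounce, and the two even oscillators
follow from a Lagrangian with positive kinetic terms and no derivative coupling.
For a positive cosmological constant this yields an energy estimate that is
uniform in time and in the wave numbers. Under mild conditions on the fluid, the
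metric of every model whose spheres expand without bound is linearly stable. For
$p=c_s^2\mu$ the fractional density gradient generically behaves as
$e^{(3c_s^2-1)Ht}$.
\end{abstract}

\section{Introduction}

We study the linear perturbations of Kantowski-Sachs cosmologies \cite{KS} and
ask whether they stay small. With a positive cosmological constant these models
can bounce along their symmetry axis and later isotropize \cite{Density}. One
therefore needs equations that hold through the bounce and control all
wavelengths up to future infinity.

Bradley, Forsberg, Keresztes, Gergely and Dunsby \cite{Source,Waves} used the
1+1+2 covariant formalism \cite{Clarkson} to reduce the vorticity-free
barotropic perturbations to six first order equations. The reduction was
extended to other locally rotationally symmetric backgrounds \cite{LRS}, to
eight equations including vorticity \cite{TB}, and to dissipative fluids
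\cite{SB}. The most general of the perfect fluid systems, that of T\"ornkvist
and Bradley \cite{TB}, contains the inverses of the axial wave number and of a
function $B$ which, as shown below, can vanish. Its wave solutions were studied
in the high frequency approximation. On a general spherical background the
formalism of Gerlach and Sengupta \cite{GS} gives a master equation for the odd
sector. The even sector is then described by two wave equations and a transport
equation, coupled through derivatives \cite{GMG}, or by a constrained wave
system \cite{COS}. For scalar field matter, canonical variables are known on
Bianchi I \cite{PPU} and Kantowski-Sachs \cite{MM} backgrounds.

Here we obtain two results which, to our knowledge, are new. First, the even
sector is reduced exactly to a self-adjoint pair of oscillators, for any
equation of state $p(\mu,s)$ and with vorticity. The singular denominators are
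replaced by a single strictly positive function. Second, we use this form to
prove linear stability, with constants independent of the wave numbers, and to
find the exact late time rate of the density gradient. The odd master equation
and the conservation laws for vorticity and entropy are known \cite{GS,GMG,TB}
and are included for completeness. Our density variable is the analogue of
Bardeen's \cite{Bardeen}.

\section{The 1+3 and 1+1+2 splits}

We put $8\pi G=c=1$. The fluid has energy density $\mu$, entropy per particle
$s$ and pressure $p(\mu,s)$, and we write
\[
w\equiv\mu+p>0,\qquad c_s^2\equiv\partial p/\partial\mu,\qquad
p_s\equiv\partial p/\partial s .
\]
A fluid with vorticity has no orthogonal hypersurfaces, so we make the 1+3 split
with respect to slices of constant $t$. They have lapse $N$, shift $N^i$, metric
$h_{ij}$, derivative $D_i$, Ricci tensor $R_{ij}$ and expansion tensor
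$\theta_{ij}=(\partial_t-\mathcal L_{\vec N})h_{ij}/2N$ with trace $\theta$. Up
to terms quadratic in the fluid velocity $u_i$, the Einstein equations are
\begin{gather}
2(\mu+\Lambda)=R+\theta^2-\theta^i{}_j\theta^j{}_i ,\qquad
D_j\theta^j{}_i-D_i\theta=-wu_i , \label{con}\\
(\partial_t-\mathcal L_{\vec N})\theta^i{}_j=D^iD_jN
-N\left[R^i{}_j+\theta\theta^i{}_j
-\left(\Lambda+\tfrac12(\mu-p)\right)\delta^i_j\right]. \label{evo}
\end{gather}
They imply the Raychaudhuri equation
\begin{equation}
(\partial_t-\mathcal L_{\vec N})\theta=D^iD_iN
-N\left[\theta^i{}_j\theta^j{}_i+\tfrac12(\mu+3p)-\Lambda\right]. \label{ray}
\end{equation}
On a homogeneous background with $N=1$, $N^i=0$ and volume factor $V(t)$, the
linearized fluid equations are $\partial_t\delta s=0$ and
\begin{gather}
\partial_t(Vwu_i)+V\partial_i(\delta p+w\,\delta N)=0, \label{euler}\\
\partial_t\delta\mu+\theta(\delta\mu+\delta p)
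+w(\delta\theta+\theta\,\delta N+D^iu_i)=0, \label{cont}
\end{gather}
with $\delta p=c_s^2\delta\mu+p_s\delta s$.

The further 1+2 split separates the axial direction $z$ from the spheres. These
carry indices $I,J$ and the covariant derivative $\nabla_I$ of their background
metric. In the covariant approach the even sector is described by harmonic
coefficients $\mu^V$, $\Sigma^T$, $\mathcal E^T$ and $\overline{\mathcal H}{}^T$.
They belong to the density gradient on the spheres and to the trace-free parts,
on the spheres, of the shear and of the electric and magnetic Weyl tensors
\cite{Source}. We use variables in a completely fixed gauge, which are equally
gauge invariant, and relate the two sets below.

\section{Perturbations of Kantowski-Sachs}

The background is
\[
ds^2=-dt^2+a_1^2(t)\,dz^2+a_2^2(t)\left(d\vartheta^2+\sin^2\vartheta\,d\varphi^2\right).
\]
Let $H_n=\dot a_n/a_n$, $\sigma=H_1-H_2$, $\theta=H_1+2H_2$, $V=a_1a_2^2$ and
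$K=a_2^{-2}$. The shear scalar of Ref.~\cite{Source} is $\Sigma=2\sigma/3$. The
field equations read
\begin{equation}
2H_1H_2+H_2^2+K=\mu+\Lambda,\quad \dot H_2=\sigma H_2-\tfrac12w,\quad
\dot\sigma=K-\theta\sigma,\quad \dot\mu=-\theta w , \label{bg}
\end{equation}
so that $\dot\theta=K-\sigma^2-\frac32w$ and $(wV)^{\cdot}=-c_s^2\theta\,wV$.

We expand in the harmonics $S=e^{ikz}Y_{\ell m}$ and
$\bar S_I=\epsilon_I{}^J\nabla_JS$. With $L=\ell(\ell+1)$ and $\lambda=L-2$,
define
\begin{gather}
x=\frac{k^2}{a_1^2},\qquad y=\frac{L}{a_2^2},\qquad
\tilde y=\frac{\lambda}{a_2^2},\qquad r=y-2\sigma H_2,\qquad f=2H_2x+H_1y,
\nonumber\\
Z=x+y-K+\sigma^2=\frac{k^2}{a_1^2}+\frac{L-1}{a_2^2}+\sigma^2 . \label{Z}
\end{gather}
The function $Z$ is strictly positive for $\ell\ge1$, and (\ref{bg}) gives
\begin{equation}
\dot Z=-2H_1Z+2\sigma r . \label{Zdot}
\end{equation}

\paragraph{Even parity.}
Let $\ell\ge2$. A displacement along the spheres removes the trace-free part of
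$\delta h_{IJ}$, one along $z$ removes $h_{zI}$, and one along $t$ removes $u_I$.
This fixes the gauge completely and leaves
\[
N=1+\nu S,\quad N_z=\beta_1S,\quad N_I=\beta\nabla_IS,\quad
\delta h_{zz}=2AS\,h_{zz},\quad \delta h_{IJ}=2CS\,h_{IJ}.
\]
From now on $\delta\mu$, $\delta p$, $\delta s$ and $\delta\theta$ denote
coefficients of $S$. The Euler equations (\ref{euler}) give
\[
\nu=-\delta p/w,\qquad Vwu_z=JS,\qquad J=\mathrm{const}.
\]
It is convenient to put $I=-ikJ/a_1^2$ and $j=I/(La_1)$. The perturbed expansion
and Ricci tensors are
\begin{gather*}
\delta\theta^z{}_z=\alpha_1S,\qquad
\delta\theta^I{}_J=\alpha_2\delta^I_JS-\beta\nabla^I\nabla_JS,\qquad
\theta_{zI}=-\tfrac12(\beta_1+ik\beta)\nabla_IS,\\
\delta R^z{}_z=(yA+2xC)S,\qquad
\delta R^I{}_J=(x+\tilde y)C\,\delta^I_JS-A\nabla^I\nabla_JS,
\end{gather*}
where
\begin{equation}
\alpha_1=\dot A-H_1\nu-ik\beta_1/a_1^2,\qquad \alpha_2=\dot C-H_2\nu,\qquad
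\delta\theta=\alpha_1+2\alpha_2+y\beta . \label{alpha}
\end{equation}
We replace $\alpha_2$, $A$ and $C$ by
\[
\chi=\frac2y(\alpha_2-\sigma C),\qquad \Delta=A-C+\sigma\beta,\qquad
\Phi=C+H_2\beta .
\]
The $z$ and $I$ components of the momentum constraint are then solved by
\begin{equation}
\beta_1=ik(\beta+2\chi)-\frac{2J}{La_1},\qquad
\alpha_1=x(\beta+\chi)-\alpha_2-K\beta-\sigma A-j . \label{mom}
\end{equation}
With these, the expansion and the Hamiltonian constraint become
\begin{align}
\delta\theta&=Z\beta+(x+\tfrac12y)\chi-\sigma\Delta-j, \label{dtheta}\\
\delta\mu&=yA+(2x+\tilde y)C+2H_2\alpha_1+(H_1+H_2)(2\alpha_2+y\beta)
\label{ham}\\
&=2Z\Phi+r\Delta+f\chi-2H_2j . \label{dmu}
\end{align}
The coefficients of $\nabla^I\nabla_JS$ and $\delta^I_JS$ in (\ref{evo}) give
\begin{align}
\dot\beta&=-H_1\beta-\nu-A, \label{betadot}\\
\dot\alpha_2&=-(x+\tilde y)C-\theta\alpha_2-H_2\delta\theta+\dot H_2\nu
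+\tfrac12(\delta\mu-\delta p) \nonumber\\
&=\tfrac12y\Delta+KC-3H_2\alpha_2+\sigma H_2\nu , \nonumber
\end{align}
where (\ref{bg}) and (\ref{ham}) were used in the last step. By (\ref{alpha})
and (\ref{mom}),
\[
\dot C=\alpha_2+H_2\nu,\qquad \dot A=\alpha_1+H_1\nu-x(\beta+2\chi)+2j .
\]
Differentiating the definitions of $\chi$, $\Delta$ and $\Phi$ now gives
\begin{equation}
\begin{aligned}
\dot\chi&=\Delta-H_1\chi, &
\dot\Delta&=-(x+y)\chi-2\sigma(\Delta+2\Phi)+j,\\
\dot\beta&=-\Delta-\Phi+\delta p/w,\quad &
\dot\Phi&=\tfrac12y\chi-H_2\Delta+(\sigma-H_2)\Phi-\tfrac12w\beta .
\end{aligned} \label{sys}
\end{equation}

No condition has been lost. Given a solution of (\ref{sys}), define the metric
and the fluid by the formulas above. Then (\ref{con}), (\ref{euler}) and the
$IJ$ components of (\ref{evo}) hold. Hence the only components of
$\mathcal Z_{ab}=G_{ab}+\Lambda g_{ab}-T_{ab}$ that can be nonzero are
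$\mathcal Z_{zI}\propto\nabla_IS$ and the trace $\mathcal Z^I{}_I\propto S$. By
the Bianchi identity and (\ref{euler}), $D_j\mathcal Z^j{}_i=0$. The $z$
component gives $\mathcal Z_{zI}=0$, and the $I$ component then gives
$\mathcal Z^I{}_I=0$. All Einstein equations therefore hold, and with them
(\ref{ray}) and (\ref{cont}).

\paragraph{The even master equations.}
As master variables we take
\[
X=a_1\chi,\qquad M=V\delta\mu .
\]
The first equation in (\ref{sys}) and the continuity equation (\ref{cont}) give
\begin{equation}
\dot X=a_1\Delta,\qquad \dot M=I-wV\delta\theta . \label{vel}
\end{equation}
Since $Z>0$, Eqs.~(\ref{dmu}) and (\ref{dtheta}) can be solved for $\Phi$ and
$\beta$. The map $(\chi,\Delta,\Phi,\beta)\mapsto(X,\dot X,M,\dot M)$ is thus
invertible at all times. Inserting $\Phi$ from (\ref{dmu}) into the equation for
$\dot\Delta$ we find
\begin{equation}
\ddot X+\left(H_1-2H_2-\frac{2\sigma r}{Z}\right)\dot X
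+\left(x+y-\frac{2\sigma f}{Z}\right)X+\frac{2\sigma}{a_2^2Z}M
=\left(1-\frac{4\sigma H_2}{Z}\right)\frac IL . \label{X}
\end{equation}

For $M$ we linearize (\ref{ray}). As $x+y-\dot\theta=Z+\frac32w$, the result is
\begin{equation}
\delta\dot\theta=Z\,\delta p/w-\tfrac12\delta\mu-2H_2\delta\theta-2\sigma\alpha_1 .
\label{dray}
\end{equation}
By (\ref{mom}), $\alpha_1=(Z-r)\beta+(x-\frac12y)\chi-\sigma(\Delta+2\Phi)-j$.
When $\beta$ and $\Phi$ are eliminated, the terms in $\Delta$ cancel. The
identity $r(x+\frac12y)+\sigma f=y(Z-\frac12\tilde y)$ then leaves
\[
Z\alpha_1=(Z-r)\delta\theta-\sigma\delta\mu-\tfrac12y\tilde y\chi-yj .
\]
With (\ref{Zdot}), Eq.~(\ref{dray}) becomes
\[
\delta\dot\theta=\frac{\dot Z}{Z}\delta\theta+\frac Zw\delta p
-\left(\frac12-\frac{2\sigma^2}{Z}\right)\delta\mu
+\frac{\sigma y}{Z}(\tilde y\chi+2j).
\]
Differentiating (\ref{vel}) and using $\dot I=-2H_1I$, we arrive at
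\begin{multline}
\ddot M+\left(2H_1+c_s^2\theta-\frac{2\sigma r}{Z}\right)\dot M
+\left(c_s^2Z-\frac w2+\frac{2w\sigma^2}{Z}\right)M
+\frac{L\lambda\,w\sigma}{a_2^2Z}X\\
=\left(c_s^2\theta-\frac{2\sigma(r+w)}{Z}\right)I-VZp_s\delta s . \label{M}
\end{multline}
The change of variables is invertible and the initial data of (\ref{sys}) are
free, so (\ref{X}) and (\ref{M}) are equivalent to (\ref{sys}).

The friction coefficients in (\ref{X}) and (\ref{M}) are $-(\ln VZ)^{\cdot}$ and
$-(\ln wVZ)^{\cdot}$. The source-free equations therefore follow from the
Lagrangian
\begin{multline}
\mathfrak L=\frac1{2VZ}\bigg\{
\frac{L\lambda}{2}\left[|\dot X|^2-\left(x+y-\frac{2\sigma f}{Z}\right)|X|^2\right]
-\frac{2L\lambda\sigma}{a_2^2Z}\,\mathrm{Re}(X^*M)\\
+\frac1w\left[|\dot M|^2-\left(c_s^2Z-\frac w2+\frac{2w\sigma^2}{Z}\right)|M|^2\right]
\bigg\}. \label{lag}
\end{multline}
After rescaling to unit kinetic terms, the square of the coupling coefficient is
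$2w\sigma^2y\tilde y/Z^2$. This is at most $2w\sigma^2$, whatever the wave
numbers.

\paragraph{Odd parity.}
Removing the odd part of $\delta h_{IJ}$ leaves $\delta g_{tI}=b_t\bar S_I$ and
$\delta g_{zI}=b_z\bar S_I$. By (\ref{euler}), $Vwu_I=\bar J\bar S_I$ with
$\bar J$ constant. The odd Einstein equations \cite{GS,GMG}, written out for the
present background, are
\begin{equation}
\lambda b_t=-\frac{ik\Pi+2\bar J}{a_1},\qquad \lambda b_z=-a_1\dot\Pi,\qquad
\Pi\equiv\frac{a_2^4}{a_1}\left[\left(\frac{b_z}{a_2^2}\right)^{\!\cdot}
-\frac{ikb_t}{a_2^2}\right], \label{odd}
\end{equation}
and $(a_1b_t)^{\cdot}=ikb_z/a_1$, which follows from them for $\ell\ge2$.
Eliminating $b_t$ and $b_z$ gives
\begin{equation}
\ddot\Pi+(H_1-2H_2)\dot\Pi+(x+\tilde y)\Pi=2ik\bar J/a_1^2 . \label{Pi}
\end{equation}
We have thus shown the following.

\medskip\noindent\textbf{Result 1.}
\emph{On any Kantowski-Sachs background with $\mu+p>0$, for any $k$ and any
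$\ell\ge2$, the perfect fluid perturbations modulo gauge correspond one-to-one
to three constants $J,\bar J,\delta s$ together with a solution $X,M,\Pi$ of
(\ref{X}), (\ref{M}) and (\ref{Pi}). The metric and the fluid are recovered
algebraically from these and their first derivatives. The equations and the
recovery formulas are regular wherever the background is, including $k=0$ and
the zeros of $H_1$, $H_2$, $\theta$ and $\sigma$.}

\paragraph{The multipoles $\ell=1$ and $\ell=0$.}
For $\ell=1$ the tensor $\nabla_I\nabla_JS$ is pure trace, so (\ref{betadot}) is
not a separate field equation. There is instead a residual gauge vector
$\xi^I=\zeta(t)a_2^2\nabla^IS$, $\xi^z=-ik\zeta a_2^2S/a_1^2$. It changes $\beta$
by $a_2^2\dot\zeta$, $A$ by $xa_2^2\zeta$ and $C$ by $-\zeta$, and leaves $\nu$
and $\delta\mu$ alone. Solving a second order equation for $\zeta$, we impose
(\ref{betadot}) as a gauge condition. The even derivation then holds with
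$\lambda=0$, and (\ref{M}) is an equation for $M$ alone. The remaining
two-parameter freedom in $\zeta$ generates all solutions of the homogeneous
equation for $X$, so the initial values of $X$ and $\dot X$ can be put to zero.
In the odd sector (\ref{odd}) says that $\Pi$ is a constant with
$ik\Pi=-2\bar J$. In the gauge $b_t=0$ we have $b_z=a_2^2\int a_1a_2^{-4}\Pi\,dt$,
and the integration constant is gauge.

For $\ell=0$, $k\ne0$ we choose $u_z=N_z=0$. Then $\nu=-\delta p/w$, and the
momentum constraint gives $\alpha_2=\sigma C$. Equations (\ref{alpha}),
(\ref{ham}) and (\ref{dray}) with $y=0$ yield the regular system
\begin{equation}
\dot C=\sigma C-\frac{H_2\delta p}{w},\quad
\delta\dot\theta=\frac{Z\delta p}{w}-\frac{\delta\mu}{2}-2H_1\delta\theta+4\sigma^2C,
\quad \delta\mu=2ZC+2H_2\delta\theta , \label{l0}
\end{equation}
and $A$ follows by quadrature. Conversely, for a solution of (\ref{l0}) the
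Bianchi identity gives $\mathcal Z^z{}_z=0$, and (\ref{ray}) then gives
$\mathcal Z^I{}_I=0$. The mode $\ell=k=0$ only changes the background and is not
considered further.

\paragraph{Relation to the covariant variables.}
For $\ell\ge2$ and $J=\delta s=0$, the Gauss and Codazzi equations give, in the
conventions of Ref.~\cite{TB},
\[
\mu^V=\frac{M}{a_2V},\qquad \Sigma^T=-\frac{\beta}{a_2^2},\qquad
\mathcal E^T=-\frac{\Delta+\Phi}{a_2^2},\qquad
\overline{\mathcal H}{}^T=\frac{ikX}{a_1^2a_2^2}.
\]
So $M$ and $X$ are essentially the density gradient and the magnetic Weyl
tensor. With these substitutions (\ref{sys}) reproduces the vorticity-free
Eqs.~(67)--(70) of Ref.~\cite{TB}, which checks the derivation. The denominator
in those equations is
\[
B=2Z-r=2x+\tilde y+2\sigma H_1 .
\]
At an instant where $B=0$, the data $\chi=\beta=0$, $\Delta=-\Phi\ne0$ define a
physical perturbation for which all four covariant coefficients vanish. For
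every $k$ and $\ell\ge2$ this happens on some background with $\Lambda>0$. Take
$K=\Lambda/2$ and $H_2=2H_1>0$ with $H_1^2=x+\frac12\tilde y$, for which
(\ref{bg}) gives $\mu=8H_1^2-\Lambda/2>0$. The coefficients of
Refs.~\cite{Source,TB} thus fail to determine the perturbation at such instants,
whereas $X$, $\dot X$, $M$ and $\dot M$ always determine its even part.

\section{Stability of Kantowski-Sachs}

Now let $\Lambda=3H^2$ with $H>0$. Consider a background on $t\ge t_0$ for which
$a_2$ is unbounded; bounces are allowed. Along it we assume
\begin{equation}
\mu>0,\qquad 0\le p\le\mu,\qquad 0\le c_s^2\le1,\qquad |p_s|\lesssim\mu,\qquad
(c_s^2)^{\cdot}\le\gamma c_s^2 , \label{eos}
\end{equation}
with some $\gamma(t)\ge0$ of finite integral. This covers all linear equations of
state from dust to stiff matter, and comoving mixtures of dust and radiation.
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the
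background and on $t_0$, never on $k$ or $\ell$.

\paragraph{The background.}
We follow the argument of Wald \cite{Wald}; see also Ref.~\cite{Moniz}. Since
$a_2$ is unbounded, there is a time $t_1$ with $H_2>0$ and $K<\Lambda$. The
constraint in (\ref{bg}) reads
\[
3H_2(\theta+\sigma)=\theta^2-\sigma^2=3(\mu+\Lambda-K).
\]
Thus $H_2$ cannot vanish while $K<\Lambda$, and both inequalities persist. For
$t\ge t_1$ we get $\theta>|\sigma|$ and $\theta^2\ge3(\Lambda-K(t_1))$. By
(\ref{bg}), $\mu$ decays exponentially and $\sigma$ is bounded. Hence $\theta$ is
bounded and $H_2$ has a positive lower bound. Then $K$, and with it $\sigma$,
decays exponentially, so $H_n\to H$ exponentially and
$a_1\asymp a_2\asymp e^{Ht}$. From $(V\sigma)^{\cdot}=VK$, $(V\mu)^{\cdot}=-V\theta p$
and (\ref{bg}) it now follows that
\begin{equation}
\frac{a_1}{a_2},\quad \frac{a_2}{a_1},\quad \frac1{a_1},\quad H_1,\quad H_2,\quad
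a_1^2\sigma,\quad a_1^2\dot H_1,\quad a_1^3w,\quad a_1^3p_s \label{bdd}
\end{equation}
are bounded on $t\ge t_0$. Put $\omega^2=1+k^2+L$. For $\ell\ge1$, Eq.~(\ref{Z})
gives $a_1^2Z\asymp\omega^2$, so $y/Z$, $r/Z$, $f/Z$ and $w/Z$ are bounded
uniformly in the wave numbers.

\paragraph{The energy estimate.}
Let a prime denote $d/d\tau=a_1\,d/dt$. The total range of $\tau$ is finite. For
$\ell\ge1$ define
\begin{gather*}
\psi_1=LX/a_1,\qquad \psi_2=\Pi/a_1,\qquad \psi_3=M,\\
\Omega_1^2=a_1^2(x+y),\qquad \Omega_2^2=a_1^2(x+\tilde y),\qquad
\Omega_3^2=c_s^2a_1^2Z,
\end{gather*}
and the energy
\[
\mathcal N=\sum_{n=1}^3\left(|\psi_n'|^2+(1+\Omega_n^2)|\psi_n|^2\right)
+\omega^2\left(|J|^2+|\bar J|^2\right)+\omega^4|\delta s|^2 .
\]
For any $F=a_1\psi$ we have $\dot F=\psi'+a_1H_1\psi$ and
\[
a_1\left[\ddot F+(H_1-2H_2)\dot F\right]
=\psi''+2a_1\sigma\psi'+a_1^2(\dot H_1+2\sigma H_1)\psi .
\]
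Also $a_1^2\ddot M=M''-a_1H_1M'$. Multiply (\ref{X}), (\ref{Pi}) and (\ref{M}) by
$La_1$, $a_1$ and $a_1^2$ respectively. The two coupling terms become
$2a_1\sigma(y/Z)\psi_3$ and $a_1^3w\sigma(\tilde y/Z)\psi_1$, with bounded
coefficients. The sources are $O(|kJ|+|k\bar J|+\omega^2|\delta s|)$. Using
(\ref{bdd}) for the remaining terms, we obtain
\begin{equation}
\psi_n''+\Gamma_n\psi_n'+\Omega_n^2\psi_n=O(\mathcal N^{1/2}),\qquad
\Gamma_1=\Gamma_2=0,\quad \Gamma_3=a_1(H_1+c_s^2\theta). \label{osc}
\end{equation}
The only unbounded friction coefficient, $\Gamma_3$, is positive at late times
and hence bounded from below. Furthermore
\[
(\Omega_1^2)'=2a_1^3\sigma y,\qquad (\Omega_2^2)'=2a_1^3\sigma\tilde y,\qquad
(a_1^2Z)'=2a_1^3\sigma r,
\]
so $(\Omega_n^2)'\lesssim(1+a_1\gamma)\Omega_n^2$ by (\ref{eos}). Differentiating
$\mathcal N$ and using (\ref{osc}) gives
$\mathcal N'\lesssim(1+a_1\gamma)\mathcal N$. Since
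$\int(1+a_1\gamma)\,d\tau=\int(a_1^{-1}+\gamma)\,dt$ is finite,
\begin{equation}
\mathcal N(t)\lesssim\mathcal N(t_*)\qquad\text{for all }t\ge t_*\ge t_0 .
\label{est}
\end{equation}

For $\ell=0$ put $U=wVC/a_1$. Here $a_1^2Z=k^2+O(1)$, and (\ref{l0}) together
with $\dot M=-wV\delta\theta$ gives
\begin{align*}
M''+\Gamma_3M'+c_s^2k^2M&=O(|M|+|U|+\omega^2|\delta s|),\\
U'+a_1(H_2+c_s^2\theta)U&=O(|M|+|\delta s|).
\end{align*}
The same argument proves (\ref{est}) with
$\mathcal N=|M'|^2+(1+c_s^2k^2)|M|^2+|U|^2+\omega^4|\delta s|^2$.

\paragraph{The metric.}
A time displacement $TS$ adds $\dot T$, $H_1T$, $H_2T$, $-T$ and $-ikT$ to $\nu$,
$A$, $C$, $\beta$ and $\beta_1$. For $\ell\ge1$ the choice $T=\beta$ leads to the
Regge-Wheeler gauge, in which
\[
A=-\nu=\Delta+\Phi,\qquad C=\Phi,\qquad \beta=0,\qquad
\beta_1=2ik\chi-\frac{2J}{La_1}.
\]
We have $L\chi=\psi_1$ and $L\Delta=\psi_1'/a_1+H_1\psi_1$. Solving (\ref{dmu})
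for $\Phi$ then shows that $LA$, $LC$, $L\nu$ and $L\beta_1$ are all
$O(\mathcal N^{1/2})$. By (\ref{odd}) the same holds for $\lambda b_t$ and
$\lambda b_z/a_1^2$. For $\ell=1$ the integral giving $b_z/a_2^2$ converges and
obeys this bound too.

For $\ell=0$ and $t\ge t_1$ we take $T=-C/H_2$ and afterwards remove the shift by
a displacement along $z$. The new value of $C$ is zero. In terms of the old
variables, the new lapse and density perturbations are $-wC/(2H_2^2)$ and
$\delta\mu+\theta wC/H_2$, and both are $O(a_1^{-2}\mathcal N^{1/2})$. By
(\ref{alpha}) and (\ref{ham}) the new $\dot A$ is of the same order. Since $k\ne0$
we may put $A(t_1)=0$, and then $A=O(\mathcal N(t_0)^{1/2})$.

\paragraph{The density gradient.}
The gradient of $\mu$ projected orthogonally to the fluid flow has the components
$(M\partial_iS-\theta Vwu_i)/V$, where $Vwu_i$ is constant in time. Let
$p=c_s^2\mu$ with constant $c_s^2$, so that $\mu\propto V^{-1-c_s^2}$. By
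(\ref{est}), the length of this gradient divided by $\mu$ is at most of order
$\omega\,\mathcal N(t_0)^{1/2}e^{(3c_s^2-1)Ht}$.

This rate is attained. As $M'$ is bounded and the range of $\tau$ is finite, $M$
has a limit $M_\infty$, which is a linear function of the initial data. For
$\ell\ge1$, prescribe $M=1$ and all other data zero at a time $t_*$. Then
$\mathcal N(t_*)\lesssim\omega^2$, and (\ref{est}) gives
$|M_\infty-1|\lesssim\omega e^{-Ht_*}$. Taking $t_*$ large, we see that this
linear function is not identically zero. Whenever $M_\infty\ne0$, the even
angular part of the gradient satisfies
\[
|\mu^V|/\mu\sim\mathrm{const}\cdot|M_\infty|\,e^{(3c_s^2-1)Ht}
\]
with a positive constant. We have proved the following.

\medskip\noindent\textbf{Result 2.}
\emph{Let $\Lambda>0$, let $a_2$ be unbounded to the future, and assume
(\ref{eos}). Every inhomogeneous mode obeys (\ref{est}), with a constant
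independent of $k$ and $\ell$. In the gauges above, the orthonormal components of
the metric perturbation, in the mean square over the unit sphere, stay bounded by
a uniform multiple of $\mathcal N(t_0)^{1/2}$ (for $\ell=0$, from $t_1$ on). If
$p=c_s^2\mu$, the fractional density gradient is at most of order
$e^{(3c_s^2-1)Ht}$. For each mode with $\ell\ge1$ it is exactly of this order for
all data outside a hyperplane. It thus decays for $c_s^2<1/3$, generically
persists for radiation, and generically diverges for $c_s^2>1/3$.}

\medskip
Because the constants are uniform, these bounds can be summed over the modes of
any perturbation for which $\sum\omega^{2n}\mathcal N(t_0)$ is finite for all $n$.
They then control all comoving spatial derivatives of the metric as well. On a
compact time interval the quantities (\ref{bdd}) are bounded for every
background. There (\ref{est}) holds, under (\ref{eos}), also for recollapsing
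models and for any sign of $\Lambda$.

The threshold $c_s^2=1/3$ is the one familiar from Friedmann models. These are
nonlinearly stable below it \cite{Speck}, while an instability above it was
conjectured by Rendall \cite{Rendall} and has been seen numerically \cite{BMO}.
Our statements are linear, and they do not cover dissipative fluids. Since
Result 1 gives the full metric through a bounce, and Result 2 bounds it at all
wavelengths, the two together provide the input needed for a calculation of the
Sachs-Wolfe effect in these models.

\end{document}
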